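\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\av#1{\left\langle#1\right\rangle}
\def\E{\mathbb{E}}
\def\En{\mathcal{E}}
\def\Cp{\mathrm{Cap}}
\def\eps{\varepsilon}

\title{Trapping in finite complex networks:\\ the survival law and condensation of traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ensemble-averaged survival probability $\rho(t)$ of a random walker among $n=o(N)$ random traps on the largest cluster of an Erd\H{o}s--R\'enyi (ER) or scale-free (SF) network with $N$ nodes. For networks with leaves and $\ln^3N\ll t\ll N^3$ we prove that, to leading order,
$-\ln\rho=\Phi+(n-1)\min\{\Phi,\ln(N/n)\}$
as long as this expression is $o(t^{1/3})$, and that $-\ln\rho$ is of order $t^{1/3}$ otherwise. Here $e^{-\Phi}$ is the Laplace transform of the conductance of a random tree, taken at a point proportional to $t/N$. For $t=O(N)$ the formula holds for any minimal degree. For $t\gg N$ we obtain $\Phi\propto\sqrt{t/N}$ with the exact constant, so the decay is a stretched exponential. At an explicit time of order $N\ln^2(N/n)$ there is a sharp transition, after which the decay is that of configurations with all traps on one dangling branch. For a trap on the hub of an SF network we prove an exponential law, with its exact prefactor, for every degree exponent $\gamma>2$.
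\end{abstract}

\section{Introduction}

A random walker that is absorbed at its first visit to a trap is a basic probe of a disordered medium. At long times the averaged survival probability $\rho(t)$ is governed by rare configurations. On lattices these are large regions free of traps, and they produce the stretched exponential of Donsker and Varadhan \cite{DV}. On a random network the medium fluctuates as well, and its finite size introduces a new time scale.

Following simulations by Gallos \cite{Gallos}, Kittas, Carmi, Havlin and Argyrakis \cite{KCHA} proposed a mean-field theory in which each link of a trap absorbs at the same rate $A/(N\av{k})$. For $n$ traps in an ER network with $N$ nodes and mean degree $\av{k}$ it gives
\begin{equation}\label{mf}
\rho(t)\approx\exp\left[-n\av{k}\left(1-e^{-At/(N\av{k})}\right)\right].
\end{equation}
For a trap on the hub of an SF network, with degree distribution $P(k)\propto k^{-\gamma}$ for $k\ge m$, it gives an exponential with time scale $N^{(\gamma-2)/(\gamma-1)}$. The constant $A$ was found numerically. The slower decay observed for $m<3$ was left unexplained.

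Later work identified the decay rate for a given target in terms of return probabilities, by tree approximations and asymptotic analysis \cite{MS,LS,HLK,TBK}. Rigorous exponential laws are available when the walk relaxes quickly \cite{AB,CF,JLT}. A recent version treats target sets of bounded size up to times $O(N\ln N)$ on graphs with a spectral gap \cite{HK}. These results concern a given or a typical network. On infinite random trees, rare chains make the averaged return probability decay like $\exp(-\mathrm{const}\cdot t^{1/3})$ \cite{Piau,HMT}. None of these works gives the ensemble average on a finite network when $t/N$ or $n$ diverges and $\rho$ is small. That requires control of networks and trap positions whose probability may be far below any power of $1/N$.

In this Letter we solve that problem to leading exponential order, with complete proofs. The case of fixed $n$ and fixed $t/N$, and the value of the hub rate, agree with what the tree approximation predicts. The main new results are the law uniform in $N$, $n$ and $t$, its exact $\sqrt{t/N}$ tail, and the transition it contains.

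\section{Methods}

We build SF networks by the Molloy--Reed construction \cite{MR}. Node $x$ has a prescribed number $k_x$ of stubs, the stubs are paired uniformly at random, and loops and multiple links are kept. We assume only that, as $N\to\infty$, the fraction of nodes of degree $k$ tends to $P(k)$, the mean degree tends to $\av{k}=\sum_k kP(k)<\infty$, and $\sum_k k(k-2)P(k)>0$. The last sum may be infinite. Let $m$ be the smallest $k\ge1$ with $P(k)>0$. In ER networks each link is present with probability $\av{k}/N$, where $\av{k}>1$ is fixed. Then $P$ is Poisson and $m=1$.

The set $S$ of traps consists of $n$ uniformly chosen nodes of the largest cluster $\Gamma$ of the network $G$. The walker starts at a uniform node of $\Gamma$ and follows a uniformly chosen stub at each step. We write $\rho_{G,S}(t)$ for the probability that it avoids $S$ up to time $t$, and $\rho(t)$ for the average over $S$ and over the links.

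Let $g(z)=\sum_k kP(k)z^{k-1}/\av{k}$, and let $q$ be the smallest root of $g(q)=q$ in $[0,1]$. Define
\begin{equation}
\zeta=1-\sum_kP(k)q^k,\qquad v=\av{k}(1-q^2),\qquad \theta=-\ln g'(q),\qquad \tau=\frac{t}{vN}.
\end{equation}
The cluster $\Gamma$ has about $\zeta N$ nodes and $vN$ stubs. The constant $\theta$ is positive, and it is finite exactly when $m\le2$.

Locally the network is a random tree $T$. Its root has degree distribution $P$, and every other node has $Z$ children, where $Z$ has generating function $g$. Give each link unit resistance, and let $C$ be the conductance from the root to infinity. Almost surely, $C>0$ exactly when $T$ is infinite \cite{LP}. The branches at the root contribute independent terms $\xi$ to $C$, whose law is the largest solution of
\begin{equation}\label{rde}
\xi\overset{d}{=}\frac{\xi_1+\dots+\xi_Z}{1+\xi_1+\dots+\xi_Z}.
\end{equation}
Our results are expressed through
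\begin{equation}
\Phi(\tau)=-\ln\E\left[e^{-\tau C}\,\middle|\,C>0\right],\qquad A=\frac{\E\xi}{1-q^2}.
\end{equation}
We write $a\sim b$ if $a/b\to1$, $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a/b$ stays between positive constants.

\section{Results}

Let $n$ and $t$ depend on $N$, and put
\begin{equation}\label{F}
F=\Phi(\tau)+(n-1)\min\{\Phi(\tau),\ln(N/n)\}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N\to\infty$ with $1\le n\ll N$ and $t\gg\ln^3N$.}
\begin{enumerate}
\item[(i)] \emph{Suppose that $F\ll t^{1/3}$, and that $m=1$ or $t=O(N)$. Then}
\begin{equation}\label{main}
-\ln\rho(t)=(1+o(1))F+o(1).
\end{equation}
\item[(ii)] \emph{Suppose that $m=1$, $t\ll N^3$ and $t^{1/3}=O(F)$. Then $-\ln\rho(t)\asymp t^{1/3}$.}
\end{enumerate}

\noindent\textbf{Theorem 2.} \emph{As $\tau\to\infty$,}
\begin{equation}\label{tail}
\Phi\sim2\sqrt{\theta\tau}\quad(m=1),\qquad
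\Phi\asymp\sqrt\tau\quad(m=2),\qquad
\Phi\sim\frac{m(m-2)}{m-1}\,\tau\quad(m\ge3).
\end{equation}

Part (ii) of Theorem 1 shows that Eq.~(\ref{main}) fails once $F\gg t^{1/3}$. From then on the walker does better by hiding in a dangling branch than by relying on the traps being hidden.

For $t\ll N$ we have $F\sim Ant/(\zeta N)$, which is the familiar exponential. In regular networks of degree $k$ it has the known prefactor $A=(k-2)/(k-1)$. In ER networks with fixed $n$ and $\tau$, Eq.~(\ref{main}) becomes
\begin{equation}\label{ER}
\rho(t)\to\left(\frac{\exp\left[-\av{k}\left(1-\E e^{-\tau\xi}\right)\right]-q}{1-q}\right)^{n}.
\end{equation}
Eq.~(\ref{mf}) results from setting $q=0$ and replacing $\xi$ by the constant $A$.

That replacement loses the long-time behavior. For $m=1$, $t\gg N$ and $F\ll t^{1/3}$, Theorems 1 and 2 give
\begin{equation}\label{phases}
-\ln\rho(t)\sim
\begin{cases}
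2n\sqrt{\theta t/(vN)}, & t\le t_c,\\[1mm]
2\sqrt{\theta t/(vN)}+(n-1)\ln(N/n), & t\ge t_c,
\end{cases}
\qquad t_c=\frac{vN}{4\theta}\ln^2\frac Nn .
\end{equation}
In ER networks $q=e^{-\av{k}(1-q)}$ and $\theta=-\ln(\av{k}q)$, so there is no free parameter. For a single trap, $\rho=\exp[-(2+o(1))\sqrt{\theta t/(vN)}]$ throughout $N\ll t\ll N^3$.

The two lines of Eq.~(\ref{phases}) have a simple origin. A trap lies at the end of a dangling branch of length $\ell$ with probability about $e^{-\theta\ell}$, and then has conductance at most $1/\ell$. Minimizing $\theta\ell+\tau/\ell$ gives the cost $2\sqrt{\theta\tau}$ per trap. Alternatively, a trap can join another behind the same branch, at the cost $\ln(N/n)$. At $t_c$ the second option becomes cheaper for all the traps at once, and the slope of Eq.~(\ref{phases}) against $\sqrt t$ drops by the factor $n$. We call this condensation of traps. It takes place within the range of Eq.~(\ref{main}) whenever $2\le n\ll(N/\ln N)^{1/3}$.

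For SF networks, Theorem 2 accounts for the difference between $m<3$ and $m\ge3$ seen in \cite{KCHA}. Chains of arbitrarily small conductance exist only for $m<3$. For $m\ge3$ the tail of $e^{-\Phi}$ is exponential, and its rate is that of the $m$-regular tree. A trap on the hub is different, because it averages over many branches.

\medskip\noindent\textbf{Theorem 3.} \emph{In a Molloy--Reed network, let the only trap be a prescribed node of degree $K$, where $1\ll K\ll N/\ln^3N$. Then, for every $m$,}
\begin{equation}\label{hub}
\sup_t\left|\rho_{G,S}(t)-\exp\left[-\frac{AKt}{N\av{k}}\right]\right|\to0\quad\text{\emph{in probability.}}
\end{equation}

This covers the hub for all $\gamma>2$. Suppose that the degrees are drawn independently, with $\sum_{k'>k}P(k')\sim bk^{1-\gamma}$. Then $K/(bN)^{1/(\gamma-1)}$ converges in law to a variable $Y$ with $\Pr(Y\le y)=\exp(-y^{1-\gamma})$. At fixed $z=At(bN)^{1/(\gamma-1)}/(N\av{k})$, the average of $\rho$ over the degrees therefore tends to $\E e^{-zY}$. By Laplace's method,
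\begin{equation}
-\ln\E e^{-zY}\sim\gamma\left(\frac{z}{\gamma-1}\right)^{(\gamma-1)/\gamma}\qquad(z\to\infty).
\end{equation}
Thus the decay is exponential in each network, but stretched in the ensemble.

Finally, consider the relation $A\approx1-p_c$ reported in \cite{KCHA}, where $p_c=1/g'(1)$ is the percolation threshold. For $m\ge2$ we have $A=\E\xi$. If $g'(1)<\infty$, Jensen's inequality applied to Eq.~(\ref{rde}) gives $A\le g'(1)A/[1+g'(1)A]$, that is, $A\le1-p_c$. Equality holds only for regular networks. If $g'(1)=\infty$, then $A<1=1-p_c$. So for $m\ge2$ the relation is an upper bound, obtained by neglecting the fluctuations of the branch conductances.

\section{Conclusions}

The survival probability on a finite random network is described by one function $\Phi$ and one entropy $\ln(N/n)$, until it reaches the scale $\exp(-t^{1/3})$. In ER networks, and in SF networks with leaves, the decay for $t\gg N$ is a stretched exponential with an exact constant and a condensation transition. We have not determined the constant in Theorem 1(ii), and we have not treated $n\propto N$. For $m\ge2$, Eq.~(\ref{main}) is proved only for $t=O(N)$.

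\section*{Appendix 1: Structure of the largest cluster}

Appendices 1--4 treat Molloy--Reed networks, and Appendix 5 transfers the results to ER networks. The letter $c$ denotes positive constants. For a set $W$ of nodes, let $V(W)=\sum_{x\in W}k_x$ be its volume, $\partial W$ the set of links leaving it, and $\bar f_W=\sum_{x\in W}k_xf(x)/V(W)$. Let $\En(f)$ be the sum of $(f(x)-f(y))^2$ over the links $xy$ of $\Gamma$. Since the mean degree converges, the degrees are uniformly integrable. In particular, any $o(N)$ nodes have volume $o(N)$.

We use two standard tools. The first is Cheeger's inequality \cite{LPW}. If every $W\subset H$ with $V(W)\le V(H)/2$ has at least $aV(W)$ links to $H\setminus W$, then
\begin{equation}\label{cheeger}
\sum_{x\in H}k_x(f(x)-\bar f_H)^2\le2a^{-2}\En(f)\quad\text{for all }f.
\end{equation}

The second is due to Bollob\'as and Riordan \cite[Theorem 2 and Section 2]{BR}. Let $N_k$ be the number of nodes of degree $k$. Given $\eps>0$ and a property of the radius-$h$ neighborhood of a node, there is $c$ with the following property. If $\sum_kk|N_k/N-P(k)|<c$ and $N>1/c$, then with probability at least $1-e^{-cN}$:
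\begin{itemize}
\item $|\Gamma|$ is within $\eps N$ of $\zeta N$, and all other clusters have fewer than $\eps N$ nodes;
\item the fraction of nodes with the property is within $\eps$ of its probability in $T$.
\end{itemize}

The decomposition below follows the islands of Vir\'ag \cite{Virag} and the decorated expanders of \cite{BKW}; see also \cite{FR}. What we need in addition are the bounds on the failure probabilities.

\subsection*{Theorem}

There are $\alpha,\delta_0>0$ such that the following holds for large $N$.
\begin{enumerate}
\item Fix a set $S$ of $n$ nodes and an integer $j\le\delta_0N$. With probability at least $1-2^ne^{-cj}$, there is no set $W$ with $V(W)=j$ and $|\partial W|\le\alpha j$ all of whose connected components meet $S$.
\item Let $\ln N\ll s\ll N$ and $0<\delta<\min\{\delta_0,v/4\}$. There are a constant $a=a(\delta)>0$ and a set of \emph{good} networks, of probability at least $1-e^{-cs}$, on which the following statements hold uniformly.
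\begin{enumerate}
\item $|\Gamma|\sim\zeta N$ and $V(\Gamma)\sim vN$. The neighborhood of any fixed radius of a uniform node of $\Gamma$ converges in law to that of $T$ given $C>0$.
\item $\sum_{x\in\Gamma}k_x(f(x)-\bar f_\Gamma)^2\le2s^2\En(f)$ for all $f$.
\item $\Gamma$ is a disjoint union $H\cup U$, where $H$ satisfies Eq.~(\ref{cheeger}), $V(U)<\delta N$, and each component $W$ of $U$ has $|\partial W|\le\alpha V(W)$.
\end{enumerate}
\end{enumerate}

\subsection*{Proof}

\emph{Part 1.} Fix one of the $2^n$ possibilities for $S\cap W$, and declare its stubs active. At each step take the first active stub and, following a prescribed pattern, either discard it or reveal its partner. Discarded and paired stubs cease to be active. When a new node is reached, its other stubs become active.

If $W$ exists, some pattern discards exactly the stubs of $\partial W$. This pattern has $i\le\alpha j$ discards and $(j-i)/2\ge j/4$ revelations. It reaches only nodes of $W$ and ends with no active stub. Hence the revelations change the number of active stubs by at most $\alpha j$ in total.

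Now fix a pattern. A revelation changes that number by at least $-2$, and by $k-2$ if it reaches a new node of degree $k$. Truncate the changes from above at a large constant, and take $\delta_0$ small. Since $\sum k(k-2)P(k)>0$, the truncated changes have conditional mean at least some $c_1>0$ while the reached volume is at most $\delta_0N$. For $\alpha<c_1/8$, Azuma's inequality bounds the probability of the event above by $e^{-c_2j}$, with $c_2$ independent of $\alpha$. There are at most $\sum_{i\le\alpha j}\binom ji\le e^{c_2j/2}$ patterns if $\alpha$ is small.

\emph{Part 2(a).} Lying in a cluster of more than $h$ nodes is a local property. For large $h$, the nodes with this property number about $\zeta N$, so they coincide with $\Gamma$ up to a small fraction of $N$. The statement now follows from \cite{BR} and uniform integrability. Since $s\ll N$, the tolerance $\eps$ may tend to zero slowly while the failure probability stays below $e^{-s}$.

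\emph{Large sets.} We claim that, for some $\beta>0$ and with probability at least $1-e^{-cN}$,
\begin{equation}\label{cut}
|\partial W|\ge\beta N\quad\text{whenever }W\subset\Gamma\text{ and }\delta N\le V(W)\le V(\Gamma)-\delta N.
\end{equation}
The argument is modeled on \cite{LM}. For such a set, both $W$ and $\Gamma\setminus W$ have at least $\delta'N$ nodes, for some $\delta'=\delta'(\delta)\in(0,\zeta)$.

Fix a set $J$ of fewer than $\beta N$ stubs, and detach each of them to a new node of degree one. The result is a Molloy--Reed network whose degree sequence is close to $P$ if $\beta$ is small. By \cite{BR}, its largest cluster has fewer than $(\zeta-\delta'/2)N$ nodes with probability at most $e^{-c_3N}$, where $c_3$ does not depend on $\beta$. For small $\beta$ there are at most $e^{c_3N/2}$ sets $J$.

We may assume that $|\Gamma|<(\zeta+\delta'/4)N$, that the other clusters have fewer than $\zeta N/2$ nodes, and that $\beta<\delta'/4$. If $W$ violates Eq.~(\ref{cut}), detaching the stubs of $\partial W$ that lie in $W$ leaves no cluster with $(\zeta-\delta'/2)N$ nodes. This proves the claim.

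\emph{Part 2(b).} If the bound fails, Cheeger's inequality gives a set $W$ with $V(W)\le V(\Gamma)/2$ and $1\le|\partial W|<V(W)/s$. We may take $W$ connected. Then $V(W)>s$, and $V(W)<\delta N$ by Eq.~(\ref{cut}). By Part 1 with $n=1$, such a set exists with probability at most $2N\sum_{j>s}e^{-cj}\le e^{-cs/2}$.

\emph{Part 2(c).} Put $a=\min\{\alpha,\beta/(2\av{k})\}$. Let $U$ maximize $aV(U)-|\partial U|$ among subsets of $\Gamma$ of volume at most $V(\Gamma)-\delta N$. The maximum is nonnegative, so $|\partial U|<\beta N$, and Eq.~(\ref{cut}) gives $V(U)<\delta N$. The maximized quantity is additive over the components of $U$, so it is nonnegative on each of them.

Let $H=\Gamma\setminus U$, and let $W\subset H$ have $V(W)\le V(H)/2$. Then $U\cup W$ is admissible, and so $aV(W)\le|\partial(U\cup W)|-|\partial U|$. The right side is at most the number of links from $W$ to $H\setminus W$. Eq.~(\ref{cheeger}) follows. $\square$

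\section*{Appendix 2: Reduction to a capacity}

Fix a small $\eps>0$ and put $\eta=\eps a^2/2$. For $S\subset\Gamma$ define
\[
\lambda=\min_{f|_S=0}\frac{\En(f)}{\sum_{x\in\Gamma}k_xf(x)^2},\qquad
\Cp(S)=\min_{0\le u\le1,\ u|_S=1}\Big[\En(u)+\eta\sum_{x\in H}k_xu(x)^2\Big].
\]
The first statement below is of the type proved by Aldous and Brown \cite{AB}.

\subsection*{Theorem}

Let $s^3\ll t$. Uniformly over good networks and nonempty $S\subset\Gamma$, for large $N$,
\begin{align}
\rho_{G,S}(t)&=(1+o(1))e^{-t\lambda}+O(e^{-s}),\label{red}\\
t\lambda&\ge\min\{s,(1-\eps)\tau\,\Cp(S)\}.\label{cap}
\end{align}

\subsection*{Proof}

Use the inner product with weights $k_x/V(\Gamma)$. Let $Q$ be the transition matrix with the rows and columns of $S$ set to zero. It is self-adjoint and has nonnegative entries. Hence $\|Q\|=1-\lambda$, and this eigenvalue has an eigenfunction $f\ge0$ with $\|f\|=1$. We have $\rho_{G,S}(t)=(w,Q^t1)$, where $w(x)=V(\Gamma)/(|\Gamma|k_x)$ is bounded and $(w,1)=1$.

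If $\lambda>s/t$, then $\rho_{G,S}=O(e^{-s})$ and both claims hold. Otherwise, property (b) gives $1-\bar f_\Gamma^2\le2s^2\lambda\le2s^3/t\to0$. Thus $\|1-f\|\to0$, and
\[
(w,Q^t1)=(1-\lambda)^t[(w,f)+O(\|1-f\|)]=(1+o(1))(1-\lambda)^t .
\]
Since $t\lambda^2\to0$, this proves Eq.~(\ref{red}).

Also $\bar f_H\to1$, because $V(H)\ge V(\Gamma)/2$. Take $u=\max\{0,1-f/\bar f_H\}$. By Eq.~(\ref{cheeger}),
\[
\Cp(S)\le(1+\eps)\En(f)/\bar f_H^2=(1+\eps+o(1))\,vN\lambda ,
\]
which proves Eq.~(\ref{cap}). $\square$

\medskip
In the proof of Theorem 1(i) we choose $s$ with $F+\ln N\ll s\ll t^{1/3}$. It will always be the case that $t\ll N^3$, so $s\ll N$. Then
\begin{equation}\label{avg}
\rho(t)=(1+o(1))\,\E[e^{-t\lambda};\,G\text{ good}]+O(e^{-cs}),
\end{equation}
and the last term is negligible. By passing to subsequences, we may assume that $\tau$ is bounded or that $\tau\to\infty$.

\section*{Appendix 3: Times of order at most $N$, and the hub}

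\subsection*{Proof of Theorem 1(i) for bounded $\tau$}

Here $F=n\Phi(\tau)$ and $\Phi(\tau)\asymp\tau$. Fix a good network and two large integers $h$ and $\Delta$. Call a node \emph{tame} if its ball of radius $2h$ has volume at most $\Delta$. Denote the traps by $x_1,\dots,x_n$.

\emph{Upper bound on $\lambda$.} For tame $x$, let $u_x$ minimize $\En$ among functions that equal $1$ at $x$ and vanish outside the ball of radius $h$. For other $x$, let $u_x$ be the indicator of $x$. Put $C_x^+=\En(u_x)\le k_x$. The test function $1-\max_iu_{x_i}$ vanishes on $S$ and has energy at most $\sum_iC^+_{x_i}$. It equals $1$ outside a set of $o(N)$ nodes. Hence
\begin{equation}\label{plus}
t\lambda\le(1+o(1))\,\tau\sum_iC^+_{x_i}.
\end{equation}

\emph{Lower bound on $\lambda$.} Let $p_j$ be the $j$-step transition probability without traps. For tame $x$ with ball $B$ of radius $h$, put $\psi(y)=\sum_{j<h}p_j(x,y)/k_y$. The bilinear form associated with $\En$ satisfies
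\[
\En(\psi,u)=u(x)-\sum_yp_h(x,y)u(y).
\]
In particular, $\En(\psi)\le\psi(x)$. The gradient of $\psi$ vanishes outside $B$, and $\sum_yp_h(x,y)^2/k_y=p_{2h}(x,x)/k_x$. So if $0\le u\le1$ and $u(x)=1$, the Cauchy--Schwarz inequality gives
\[
1-p_h(x,U)\le\big[\psi(x)\En_B(u)\big]^{1/2}+\Big[\frac{p_{2h}(x,x)}{k_x}\sum_{y\in B\cap H}k_yu(y)^2\Big]^{1/2},
\]
where $\En_B$ counts only links inside $B$. A second application gives
\[
\En_B(u)+\eta\sum_{y\in B\cap H}k_yu(y)^2\ \ge\ C_x^-:=\frac{k_x\,[1-p_h(x,U)]^2}{\sum_{j<h}p_j(x,x)+p_{2h}(x,x)/\eta}.
\]
Put $C_x^-=0$ if $x$ is not tame, so that $C_x^-\le k_x$ always. Omit every trap that lies within distance $2h$ of an earlier tame trap. The remaining tame traps have disjoint balls, so
\begin{equation}\label{minus}
\Cp(S)\ge\sum_{i\text{ not omitted}}C^-_{x_i}.
\end{equation}

\emph{Comparison with the tree.} Let $x$ be uniform in $\Gamma$. By stationarity,
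\[
\E\,p_h(x,U)\le\sum_yk_yp_h(y,U)/|\Gamma|=V(U)/|\Gamma|\le2\delta/\zeta\quad\text{for every }h.
\]
On the infinite tree with root $o$, as $h\to\infty$, we have $\sum_{j<h}p_j(o,o)\to k_o/C$ and $p_{2h}(o,o)\to0$, and the conductance to the outside of the ball tends to $C$.

Choose $\delta$ small, which fixes $\eta$. Then choose $h$ large, and then $\Delta$ large. By property (a) and uniform integrability, for large $N$ we can couple $x$ with $T$ given $C>0$ so that $\E|C_x^\pm-C|\le\eps$.

Given the earlier traps, $x_i$ is uniform on all but $o(N)$ nodes of $\Gamma$. It is omitted only if it falls in a set of at most $n\Delta=o(N)$ nodes. These two effects add $o(1)$ to the coupling error. Therefore, for $\tau'=(1+O(\eps))\tau$, the conditional expectation of $e^{-\tau'C^\pm_{x_i}}$, with omitted terms set to zero in the exponent, is
\[
e^{-\Phi(\tau)}+O(\eps\tau)=e^{-(1+O(\eps))\Phi(\tau)}.
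\]
Multiplying over $i$ and using Eqs.~(\ref{cap}), (\ref{plus}) and (\ref{minus}), we obtain $\E[e^{-t\lambda}\mid G]=e^{-(1+O(\eps))F}+O(e^{-s})$ for every good network. Since $\eps$ is arbitrary, Eq.~(\ref{avg}) gives Eq.~(\ref{main}). $\square$

\subsection*{Proof of Theorem 3}

The preceding proof also applies to traps chosen among the nodes of $\Gamma$ of degree $m$, since these form a positive fraction of $\Gamma$. The only change is that the root of $T$ is conditioned to have degree $m$. Then $\Phi(\tau)\sim\tau m\,\E\xi/(1-q^m)$ as $\tau\to0$.

Split the trap into $\lfloor K/m\rfloor$ traps of degree $m$ and at most one trap of smaller degree. This does not affect the walk before absorption. It produces a Molloy--Reed network with the same $P$. With probability tending to one, its largest cluster $\Gamma'$ differs from $\Gamma$ by $o(N)$ nodes.

By symmetry, the new traps of degree $m$ are a uniform subset of the nodes of degree $m$. Hence $n\sim(1-q^m)K/m$ of them lie in $\Gamma'$, with probability tending to one. Let $t=\lfloor yN/K\rfloor$ with $y>0$ fixed. Because $w$ is bounded, the leftover trap is visited by time $t$ with probability $O(t/N)\to0$. We have $t\gg\ln^3N$ and
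\[
F\sim\tau K\,\E\xi=\frac{AKt}{N\av{k}}=O(1).
\]
So the mean of $\rho_{G,S}(t)$ has the limit stated in Eq.~(\ref{hub}). By Eq.~(\ref{red}), $\rho_{G,S}(t)^2-\rho_{G,S}(2t)\to0$ in probability, so the variance tends to zero. Monotonicity in $t$ makes the convergence uniform. $\square$

\section*{Appendix 4: Times much longer than $N$}

Let $\tau\to\infty$, and define
\[
\Phi_0=2\sqrt{\theta\tau},\qquad \Lambda=\min\{\Phi_0,\ln(N/n)\},\qquad F_0=\Phi_0+(n-1)\Lambda .
\]
The role of $g'(q)$ as the cost of a thin branch is known from work on the diameter \cite{RW}.

\subsection*{Theorem}

Let $n\ll N$ and $F_0\ll t^{1/3}$.
\begin{enumerate}
\item If $m\le2$, then $\rho(t)\le e^{-(1-o(1))F_0}$.
\item If $m=1$, then $\rho(t)\ge e^{-(1+o(1))F_0}$.
\end{enumerate}

\subsection*{Proof}

The hypothesis implies $t\ll N^3$ and $F_0\ll N$. Since $\Lambda\to\infty$, we also have $n\ll F_0$. Choose $s$ as in Eq.~(\ref{avg}), with $F_0$ in place of $F$, and fix $\delta$.

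We draw the traps $x_1,\dots,x_n$ uniformly from the whole network, independently of the pairing, and restrict to the event $S\subset\Gamma$. The true law is recovered with the weight $\binom Nn/\binom{|\Gamma|}n$. On good networks this weight lies between $1$ and $(2/\zeta)^n=e^{o(F_0)}$, so it can be ignored.

\medskip\noindent\textbf{Part 1.} Let $U_S$ be the union of the components of $U$ that meet $S$. By Part 1 of Appendix 1, there is a constant $\omega$ such that, outside an event of probability $e^{-2F_0}$,
\begin{equation}\label{US}
V(U_S)\le\omega F_0 .
\end{equation}
Set $\Lambda_1=\Phi_0$ and $\Lambda_i=\Lambda$ for $i\ge2$, and give trap $i$ the budget $B_i=\lceil\omega\Lambda_i/\eps\rceil$. If $\Phi_0>n\Lambda/\eps$, we explore from $x_1$ only. Otherwise we explore from all traps in turn. In both cases the explored traps satisfy $\sum\Lambda_i\ge(1-\eps)F_0$ and $\sum B_i=O(F_0)=o(N)$.

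\emph{Exploration.} Exploration $i$ begins by entering $x_i$. On entering a node, it \emph{claims} the unclaimed stubs of that node one by one, starting with the stub through which it arrived. It then takes one of its own unpaired stubs of least depth and reveals the partner. Unless the partner is also its own, it enters the partner's node. It ends in one of three ways.
\begin{itemize}
\item It \emph{collides} if $x_i$ has a stub claimed earlier, or if a revealed partner is \emph{blocked}. A stub is blocked if, when exploration $i$ starts, it is claimed or belongs to a partly claimed node with fewer than $B_i$ unclaimed stubs. A revealed blocked partner counts as claimed from then on.
\item It \emph{succeeds} if, without colliding, it makes its $B_i$th claim. We then write $\ell_i$ for the largest depth of a node that it entered.
\item It \emph{dies} if it has no unpaired stub left.
\end{itemize}
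An exploration that enters a node partly claimed by an earlier one, without colliding, succeeds there. So a dying exploration has revealed the whole cluster of $x_i$, and $x_i\notin\Gamma$.

The first exploration cannot collide. Each exploration creates at most one partly claimed node. If $i\ge2$ is explored, then $\Phi_0\le n\Lambda/\eps$, so $O(n\Lambda)$ stubs are blocked. Exploration $i$ makes $O(\Lambda)$ revelations. Given the past, therefore,
\begin{equation}\label{coll}
\Pr(i\text{ collides})=O(n\Lambda^2/N)=O(\Lambda^2e^{-\Lambda}).
\end{equation}

\emph{From explorations to capacity.} Suppose that $G$ is good, $S\subset\Gamma$, and Eq.~(\ref{US}) holds. A successful exploration that stays inside $U$ claims $B_i$ stubs of $U_S$. Claims are disjoint, so these explorations have $\sum\Lambda_i\le\eps F_0$.

Every other successful exploration contains a path of length at most $\ell_i$ from $x_i$ to a node $y_i\in H$ at which it claimed a stub. The paths share no link, and a node $y$ occurs at most $k_y$ times among the $y_i$. If $u(x_i)=1$, the energy of $u$ along the path plus $\eta u(y_i)^2$ is at least $1/(\ell_i+1/\eta)$, by the series law. Hence
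\begin{equation}\label{sum}
\tau\,\Cp(S)\ge\sum_{i\text{ succeeds}}X_i-\eps F_0,\qquad X_i=\min\Big\{\Lambda_i,\frac{\tau}{\ell_i+1/\eta}\Big\}.
\end{equation}

\emph{The tail of $\ell_i$.} Put $\nu=e^{-(1-\eps)\theta}$, so that $g'(q)<\nu<1$. Choose $r\in(q,1)$ with $g'(r)<\nu$. By convexity, $g(r)<r$. Let $\mathcal A$ be the set of unpaired stubs of the current exploration, and let $d(e)$ be the depth of the node carrying $e$. Define
\[
M=r^{|\mathcal A|-1}\sum_{e\in\mathcal A}\nu^{-d(e)},
\]
and set $M=0$ once the exploration has ended. Initially $M\le\sup_k kr^{k-1}\le1/(1-r)$.

Only $o(N)$ nodes, of volume $o(N)$, are ever touched. So with probability $1-o(1)$ the partner of a stub $e$ lies at an untouched node, and the number $Z'$ of other stubs there has the law of $Z$ up to $o(1)$ in total variation. The new value of $M$ is then at most
\[
r^{|\mathcal A|-1}\Big[r^{Z'-1}\sum_{e'\in\mathcal A,\,e'\ne e}\nu^{-d(e')}+Z'r^{Z'-1}\nu^{-d(e)-1}\Big].
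\]
In the remaining cases, the exploration ends or the partner lies in $\mathcal A$, and the new value is at most $r^{-2}M$. The conditional mean of the new value is thus at most $[\max\{g(r)/r,\,g'(r)/\nu\}+o(1)]M$. So $M$ is a supermartingale for large $N$.

Suppose that the exploration succeeds with $\ell_i=\ell\ge\Lambda_i/(8\theta)$. For each $d<\ell$ there is a moment when $\mathcal A$ consists of $z_d\ge1$ stubs, all of depth $d$, and $\sum_dz_d\le B_i$. Some $d\ge(1-\eps)\ell$ therefore has $z_d\le2B_i/(\eps\ell)=O(1)$. At that moment $M\ge c\,\nu^{-(1-\eps)\ell}$. The maximal inequality gives, conditionally on the earlier explorations,
\begin{equation}\label{depth}
\Pr(i\text{ succeeds},\ \ell_i=\ell)=O\big(e^{-(1-2\eps)\theta\ell}\big).
\end{equation}

\emph{Summation.} Let $Y_i$ equal $0$, $1$ or $e^{-(1-\eps)X_i}$ according as exploration $i$ dies, collides or succeeds. If $X_i<\Lambda_i$, then
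\[
\ell_i>\frac{\tau}{\Phi_0}-\frac1\eta=\frac{\Phi_0}{4\theta}-\frac1\eta\ge\frac{\Lambda_i}{8\theta},
\]
so Eq.~(\ref{depth}) applies. Moreover $\ell_i\le B_i$, and $\theta x+\tau/x\ge\Phi_0\ge\Lambda_i$ for all $x>0$. Together with Eq.~(\ref{coll}), this yields
\[
\E[Y_i\mid\text{earlier explorations}]\le O(\Lambda_i^2)\,e^{-(1-2\eps)\Lambda_i}\le e^{-(1-3\eps)\Lambda_i}.
\]
No exploration dies when $G$ is good and $S\subset\Gamma$. By Eqs.~(\ref{cap}) and (\ref{sum}),
\[
\E[e^{-t\lambda};\,G\text{ good},\,S\subset\Gamma]\le e^{-2F_0}+e^{-s}+e^{\eps F_0}\,\E\prod_iY_i\le e^{-(1-O(\eps))F_0}.
\]
Eq.~(\ref{avg}) completes Part 1.

\medskip\noindent\textbf{Part 2.} Fix $k_0\ge3$ with $P(k_0)>0$, and a large $\Delta$. An \emph{arm} of length $\ell$ is a path $y_0,\dots,y_\ell$ with the following properties.
\begin{itemize}
\item The tip $y_0$ is a leaf.
\item Each of $y_1,\dots,y_{\ell-1}$ carries only side trees, with at most $\Delta$ nodes in all.
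\item The base $y_\ell$ has degree $k_0$, carries $k_0-3$ leaves, and has two further links into the rest of $\Gamma$.
\end{itemize}
We claim that, if $j\ell\ll N$, then $j$ uniform nodes are the tips of disjoint arms with probability at least
\begin{equation}\label{arms}
\exp[-(\theta+\eps)j\ell-O(j)].
\end{equation}

Reveal the arms node by node. Consider one interior node together with its side trees, and sum over the choice of the stub that continues the path. In $T$ the resulting weight increases to $\E[Zq^{Z-1}]=e^{-\theta}$ as $\Delta\to\infty$. For fixed $\Delta$ there are finitely many shapes, and only $o(N)$ nodes are used. So each such step contributes at least $e^{-\theta-\eps}$ if $\Delta$ and $N$ are large. Tips and bases contribute positive constants. Different choices give disjoint events once the arms are attached to $\Gamma$, because only one forward branch at each interior node is then large.

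It remains to attach the bases, each of which now acts as a node of degree two. A uniform pairing of the remaining stubs can be generated in two stages. First pair the stubs of the unused nodes, giving a network $G'$. Then insert the bases one at a time. When $L$ links are present, a base subdivides any given link with probability $2/(2L+1)$. With probability tending to one, $G'$ has a unique cluster of linear size. Each base lands in it with probability at least $c$. This proves Eq.~(\ref{arms}).

Take $\ell=\lceil\sqrt{\tau/\theta}\,\rceil$, so that $\theta\ell+\tau/\ell\sim\Phi_0$. There are two cases.
\begin{itemize}
\item If $\Phi_0\le\ln(N/n)$, require every trap to be the tip of its own arm of length $\ell$. Put $j=n$.
\item Otherwise, require $x_1$ to be the tip of an arm of length $\ell+n-1$, and the other traps to be $y_1,\dots,y_{n-1}$. The second requirement has probability $\binom{N-1}{n-1}^{-1}\ge e^{-(n-1)\ln(N/n)-O(n)}$. Put $j=1$.
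\end{itemize}
In both cases the event has probability at least $e^{-2F_0}\gg e^{-cs}$. Restricting it to good networks therefore changes its probability by a factor $1-o(1)$.

Use the test function that vanishes up to the last trap of each arm, rises linearly to $1$ at the base, is constant on side trees, and equals $1$ elsewhere. It has energy $j/\ell$, so $t\lambda\le(1+o(1))j\tau/\ell$. Eqs.~(\ref{avg}) and (\ref{arms}) now give $\rho\ge e^{-(1+O(\eps))F_0}$. $\square$

\subsection*{Proof of Theorem 2 and of the rest of Theorem 1}

\emph{Theorem 2.} Take $n=1$ and any sequence $\tau_j\to\infty$. By Appendix 3, we can choose $N_j\ge\tau_j$ so large that $-\ln\rho(\lfloor\tau_jvN_j\rfloor)$ is within $1$ of $\Phi(\tau_j)$. The theorem just proved applies along this sequence. It gives $\Phi\sim\Phi_0$ for $m=1$, and $\Phi\ge(1-o(1))\Phi_0$ for $m=2$.

For $m=2$, the root of $T$ is the center of a bare chain of $2\ell$ links with probability at least $ce^{-2\theta\ell}$. Then $C\le2/\ell$. Taking $\ell\approx\sqrt{\tau/\theta}$ gives $\Phi=O(\sqrt\tau)$.

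For $m\ge3$, $T$ contains the $m$-regular tree, so $C\ge m(m-2)/(m-1)$. With positive probability the first $h$ generations of $T$ are $m$-regular, and then $C$ is arbitrarily close to this bound for large $h$. The bound is thus the essential infimum of $C$, which gives the last case.

\emph{Theorem 1(i).} For $m=1$ and $\tau\to\infty$ we now know that $F\sim F_0$. So Eq.~(\ref{main}) is the theorem of this appendix.

\emph{Theorem 1(ii).} Let $\ell=\lceil t^{1/3}\rceil$. By Eq.~(\ref{arms}), an arm of length $\ell$ exists with probability at least $e^{-O(\ell)}$. The traps avoid its $O(\ell)$ nodes with probability $e^{-o(\ell)}$. A test function that falls linearly from the tip to the base, and vanishes outside the arm, gives $\lambda=O(\ell^{-2})$. A walker started at the maximum of the principal eigenfunction survives with probability at least $(1-\lambda)^t$. Hence $\rho\ge N^{-1}e^{-O(\ell)}=e^{-O(t^{1/3})}$.

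Conversely, suppose that $-\ln\rho\ll t^{1/3}$ along a subsequence. Since $t\ll N^3$, we also have $\Phi\ll t^{1/3}$. Choose $D$ with $1+\Phi-\ln\rho\ll D\ll t^{1/3}$. Let $n'\le n$ be the least number of traps for which $F\ge D$. One extra trap raises $F$ by at most $\Phi$, so $F\sim D$ for $n'$ traps. By part (i), these traps already give survival probability $e^{-(1+o(1))D}$. Adding traps cannot increase it, which contradicts $-\ln\rho\ll D$. $\square$

\section*{Appendix 5: Erd\H{o}s--R\'enyi networks}

Draw the binomial number $L$ of links, and choose their $2L$ endpoints independently and uniformly. Given its degrees, this multigraph is a Molloy--Reed network. Given $L$ and the event that it is simple, it is the ER network with $L$ links. For $L=O(N)$ it is simple with probability bounded below.

By the Chernoff and bounded-difference inequalities, a fixed deviation of $L/N$, or of the fraction of nodes of a given degree, has probability at most $e^{-cN}$. Since $s\ll N$, the degree sequence is within $o(1)$ of the Poisson law, in the distance of Appendix 1, except with probability $e^{-s}$.

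Our estimates hold along every convergent sequence of degree sequences, and hence uniformly over these. Upper bounds on probabilities and expectations therefore pass to ER networks at the cost of a constant factor and an additive error $O(e^{-s})$. This covers Appendix 1 and Part 1 of Appendix 4. Appendix 2 and the proof for bounded $\tau$ apply to each good network separately, so they need no change.

It remains to check Eq.~(\ref{arms}). Given its degrees, an ER network is a Molloy--Reed network conditioned to be simple. With probability tending to one, the degrees are close to Poisson and $\sum_xk_x^2=O(N)$. The network $G'$ is then simple with probability bounded below \cite{Janson}. Subdividing its links and attaching trees keeps it simple. So the event in Eq.~(\ref{arms}) occurs together with simplicity at the cost of a constant factor. $\square$

\end{document}
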